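# Critical disorder and size of localized pairs for the Cooper problem in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the spatial extent of a Cooper pair above a frozen Fermi sea in the two-dimensional Anderson model with weak Gaussian disorder $W$. On an $L\times L$ lattice in the diffusive regime, with $W$ a negative power of $L$, we prove that the ground state occupies $\min(L,W^{-3})^2$ sites, up to factors $L^{o(1)}$. The phase of bi-particle localized states therefore exists, and it begins at $W_c=L^{-1/3+o(1)}$. Inside this phase both the one-particle states near the Fermi level and the solution of the Cooper ansatz stay extended.

## I. Introduction

A central question for the superconductor-insulator transition is whether pairs can be localized while single electrons are not. At weak disorder the standard description pairs time-reversed orbitals and gives a uniform state [1]. Mean-field numerics [2] and the theory of pairing near the mobility edge [3] show that uniformity is lost at strong disorder. Fluctuations of the local pairing strength can also produce localized solutions of the linearized gap equation, which have been studied by optimal-fluctuation arguments and numerically [4,5]. For two particles without a Fermi sea there are extensive simulations [6].

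The simplest model that keeps the Fermi sea is the Cooper problem [7]. Lages and Shepelyansky diagonalized it for the Anderson model in three [8] and two [9] dimensions. They found a phase of bi-particle localized states (BLS), in which the pair is localized although the one-particle states fill the sample. The Cooper ansatz, which puts both particles in the same orbital, missed this phase. Their two-dimensional data, for $L\le 40$, gave a critical disorder of the order of the hopping, which they explained by a doubling of the mass. As far as we know, neither the existence of this phase in large samples nor the size dependence of its border has been established.

The one-particle problem is now much better understood. Quantum diffusion somewhat beyond the mean free path was proved in [10]. Recent preprints establish pure point spectrum on the infinite square lattice [11], and extended states at weak disorder in dimensions $d\ge3$ [12,13]. In two dimensions, "extended" thus refers to a finite sample, as it does in [9].

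In this paper we prove that the BLS phase exists and find the exact exponents of its border and of the size of the localized state. The proof reduces the pair to one particle at the band edge of an effective random Hamiltonian. The model and the theorem are presented in Section II. One-particle estimates are proved in Section III, and the effective Hamiltonian is derived in Section IV. Section V completes the proof and treats the Cooper ansatz. The scope of the result is discussed in the last Section.

## II. Ground state properties at weak disorder

The one-particle Hamiltonian is $h=h_0+v$ on the periodic square lattice with $N=L^2$ sites. Here $h_0$ is nearest-neighbor hopping with dispersion $e(k)=2\cos k_1+2\cos k_2$. The $v_x$ are independent centered Gaussians of variance $W^2$. Let $P$ project on the real eigenstates $\phi_m$ with $\omega_m=E_m-E_F>0$. For a Hubbard attraction $U=-u<0$, the singlet pair is described by
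$$H=(P\otimes P)\Big(h\otimes1+1\otimes h-u\sum_x|x,x\rangle\langle x,x|\Big)(P\otimes P)\tag1$$
on the range of $P\otimes P$. All orbitals above $E_F$ are kept.

The ground state $\Phi$ has energy $2E_F-\Delta$, where $\Delta$ is the coupling energy. Its normalized one-particle probability is $n(x)\propto\sum_y\Phi_{xy}^2$. As in [9], the number $\xi$ of occupied sites is defined by $\xi^{-1}=\mathbb E\sum_xn(x)^2$. The Cooper ansatz restricts (1) to the span of the states $\phi_m\otimes\phi_m$.

Let $\rho$ be the density of states of the infinite clean lattice. The clean coupling energy $\Delta_0$ is fixed by
$$uV_0(\Delta_0)=1,\qquad V_0(\Delta)=\int_0^\infty\frac{\rho(E_F+\omega)}{2\omega+\Delta}\,d\omega .\tag2$$
The response of $V_0$ to a uniform potential is
$$\chi=-\partial_{E_F}V_0=2\int_0^\infty\frac{\rho(E_F)-\rho(E_F+\omega)}{(2\omega+\Delta_0)^2}\,d\omega .\tag3$$
The function $\rho$ is even and strictly decreasing on $(0,4)$. Hence $\chi>0$ for $E_F>0$. For $E_F<0$ the numerator changes sign only at $\omega=2|E_F|$, so $(4|E_F|+\Delta_0)^2\chi$ increases strictly with $\Delta_0$. Thus $\chi$ vanishes for at most one value of $u$.

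Below, $J$ is any fixed compact subset of $(-4,4)\setminus\{0\}$.

**Theorem.** *Fix $0<|E_F|<4$, $u>0$ with $\chi\ne0$, and $0<\alpha<1/2$. Put*
$$W=L^{-\alpha},\qquad \ell=\min(L,W^{-3}).$$
*Then $\xi=\ell^2L^{o(1)}$ as $L\to\infty$. For every $\nu>0$ there is also $c>0$ such that, for large $L$, the following hold with probability at least $1-L^{-c}$.*

*(a) The ground state satisfies $L^{-\nu}\ell^{-2}\le\sum_xn(x)^2\le L^\nu\ell^{-2}$.*

*(b) If $\alpha<1/3$, a single disc of radius $L^\nu W^{-3}$ carries all but $L^{-c}$ of the probability $n$.*

*(c) Every one-particle state with $E_m\in J$ is extended: $\max_x\phi_m(x)^2\le L^{\nu-2}$.*

*(d) The ground state of the Cooper ansatz is extended: $\sum_xn(x)^2\le C/L^2$. Its coupling energy and the exact one both equal $\Delta_0+O(L^{-c})$.*

The condition $\alpha<1/2$ says that the mean free path $W^{-2}$ is much smaller than $L$. The exponent 3 has a simple meaning. Confining the pair to a radius $r\gg W^{-2}$ costs an energy $(Wr)^{-2}$, while the mean potential in such a region fluctuates by $W/r$. The two balance at $r=W^{-3}$. This is the kind of balance used in [4,5], and the proof derives both terms from (1).

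**Notation.** An event holds with high probability (w.h.p.) if it fails with probability smaller than every power of $1/L$. We write $X\prec Y$ if $|X|\le L^\nu Y$ w.h.p. for every $\nu>0$. Such bounds are made uniform in times and spectral parameters by a union bound on a polynomially fine grid. Positive constants $c,C$ do not depend on $L$.

A function on the lattice also denotes the corresponding diagonal matrix. We write $A[f]=\langle f,Af\rangle$, and $\circ$ for the entrywise product. Translation-invariant operators are identified with functions of the momentum $q\in(-\pi,\pi]^2$. A symmetric matrix $T$ has the Laplacian
$$\mathcal L(T)=\operatorname{diag}(T\mathbf 1)-T,\qquad \mathcal L(T)[f]=\tfrac12\sum_{x,y}T_{xy}|f_x-f_y|^2 .$$
The crossover from ballistic to diffusive motion is described by
$$\Gamma(q)=\frac{q^2}{|q|+W^2}.\tag4$$

We use two standard inequalities. The first concerns an $N\times N$ matrix martingale $\sum_y\int X_y\,dB_y$ driven by independent Brownian motions. If $\sum_y\int X_y^*X_y\,d\tau$ and $\sum_y\int X_yX_y^*\,d\tau$ have norms at most $s^2$, then the martingale has norm $\prec s$ [14]. The second is the Gaussian Poincaré inequality [15]: for $2\le p<\infty$,
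$$\mathbb E|X-\mathbb EX|^p\le C_pW^p\,\mathbb E\|\nabla_vX\|^p .\tag5$$

**Reduction to the contact amplitude.** Put $A_s=Pe^{-s(h-E_F)}$ and
$$K_{xy}=\sum_{\omega_m,\omega_{m'}>0}\frac{\phi_m(x)\phi_{m'}(x)\phi_m(y)\phi_{m'}(y)}{\omega_m+\omega_{m'}+\Delta}=\int_0^\infty e^{-\Delta s}(A_s)_{xy}^2\,ds .\tag6$$
For $\Delta>0$ the Schrödinger equation is equivalent to
$$\Phi=\int_0^\infty e^{-\Delta s}A_s\psi A_s\,ds,\qquad uK\psi=\psi.$$
The operator $K$ is positive semidefinite and decreases with $\Delta$. For the ground state, $1/u$ is therefore its largest eigenvalue. We take $\psi$ real with $\|\psi\|=1$.

The entries of $K$ are nonnegative, and its row sums are at most $1/\Delta$. From $\Phi_{xx}=\psi_x/u$, $\|A_s\|\le1$ and the Cauchy-Schwarz inequality,
$$u^{-2}\psi_x^2\le\sum_y\Phi_{xy}^2\le\Delta^{-1}(K\psi^2)_x .\tag7$$
When $\Delta\asymp1$, it follows that for every set $\mathcal B$ of sites
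$$\sum_xn(x)^2\asymp\|\psi\|_4^4,\qquad \sum_{x\notin\mathcal B}n(x)\le C\sum_{x\notin\mathcal B}\psi_x^2+C\mathcal L(K)[\psi].\tag8$$

The kernel $K^C$ of the Cooper ansatz keeps only the terms $m=m'$ in (6). It has nonnegative entries and the same row sums as $K$. Relations (7) and (8) hold for it as well, because $\langle\phi_m^2,\psi\rangle^2\le\langle\phi_m^2,\psi^2\rangle$.

## III. One-particle properties in the diffusive regime

The sharp Fermi edge requires control of two resolvents at different distances from the real axis.

**Proposition 1.** *Fix $0<\kappa\le\alpha$. There is $c>0$ such that the following holds w.h.p. Let $z=E+i\eta$ and $z'=E+i\eta'$, with $E\in J$ and $L^{\kappa-2}\le|\eta|,|\eta'|\le L^{-\kappa}$. Put $G=(h-z)^{-1}$ and $G'=(h-z')^{-1}$. Then, for all $x,y$ and $f$,*
$$|G_{xy}-M_{xy}|\le L^{-c},\qquad\|G\circ G\|\le L^{-c}/|\eta|,\tag9$$
$$|\mathcal L(G\circ G')[f]|\le\frac{C\,\Gamma[f]}{|\eta\eta'|},\qquad|\mathcal L(G\circ G')[f]-\Lambda[f]|\le\frac{L^{-c}\,\Gamma[f]}{|\eta\eta'|},\tag{10}$$
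$$(G\circ\bar G)[f]\le\big(L^{-c}/|\eta|+CW^2L^2\big)\|f\|^2\quad\text{if }f\perp\mathbf1 .\tag{11}$$
*Here $M=(h_0-w)^{-1}$ with $w=z+W^2M_{00}$, and $\Lambda=\Lambda(z,z')$ is deterministic.*

We use the Brownian flow of the resolvent [16]. The choice of observables, namely $G\circ G$, fourth moments of rows and a Laplacian, is taken from [12] as explained in [13]. The fourth moment already appears in [10]. We give a full proof because [12,13] concern $d\ge3$ and we also need (10) for two different parameters. An interpolation in $\ell^p$ replaces the diagonal resets used in those works.

**Lemma 2.** *Let $M=(h_0-w)^{-1}$, with $\operatorname{Re}w\in J$ and $cW^2\le\gamma=|\operatorname{Im}w|\le1$. There is $0<c_0<1$ such that*
$$|M_{0x}|\le C(1+|x|)^{-1/2},\qquad|\operatorname{Im}M_{00}|\asymp1,\qquad|\partial_wM_{00}|\le C,\tag{12}$$
$$\sum_x|M_{0x}|^2(1-\cos q\cdot x)\asymp\gamma^{-1}\min(1,q^2/\gamma^2),\tag{13}$$
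$$\|M\circ M\|\le C\gamma^{c_0-1},\qquad\frac1N\sum_k\frac1{|e(k)-w||e(k+q)-w|}\le C\gamma^{c_0-1}\ \text{ if }|q|\ge\gamma^{2/3}.\tag{14}$$

*Proof.* The product $\gamma L$ grows as a power of $L$, and $M$ decays exponentially on the scale $1/\gamma$. We may therefore replace momentum sums by integrals. For $E$ near $J$, the curve $e(k)=E$ is a single analytic oval with nonzero curvature. Stationary phase, and the smoothness and positivity of $\rho$ there, give (12).

No nonzero translation maps the oval to itself. The functions $(e(k+q)-e(k))/|q|$, together with their limits as $q\to0$, thus form a compact family of analytic functions, none identically zero on the oval. Their orders of vanishing are uniformly bounded. So the part of the oval where $|e(k+q)-e(k)|\le s|q|$ has length at most $Cs^c$.

The sum in (13) is proportional to
$$\int\frac{(e(k+q)-e(k))^2\,d^2k}{|e(k)-w|^2|e(k+q)-w|^2}.$$
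The lower bound comes from the region $|e(k)-\operatorname{Re}w|\le c\gamma$, $|e(k+q)-e(k)|\ge c|q|$, which has area at least $c\gamma$. The upper bound follows from $\sum|M_{0x}|^2\le C/\gamma$ and $\sum x^2|M_{0x}|^2\le C/\gamma^3$.

In (14) we may assume that $\gamma$ is small. Momenta for which one denominator exceeds $\gamma^{5/6}$ contribute $O(\gamma^{-5/6}|\log\gamma|)$. The others satisfy $|e(k+q)-e(k)|\le2\gamma^{1/6}|q|$ and contribute $O(\gamma^{c/6-1}|\log\gamma|)$.

The symbol of $M\circ M$ is the same integral without absolute values. For $|q|<\gamma^{2/3}$, deform $k$ to $k-ic\operatorname{sgn}(\operatorname{Im}w)\nabla e(k)$. No pole is crossed and both denominators become of order one, so the symbol is bounded. ∎

*Proof of Proposition 1.* We enlarge $J$ slightly, and the ranges of parameters by constant factors, where needed.

**The flow.** Take $w$ as in Lemma 2 with $\gamma\le CL^{-\kappa}$, and put $m=M_{00}$. With independent Brownian motions $B_y(\tau)$, define
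$$z(\tau)=w-\tau m,\qquad t=\frac{\operatorname{Im}z(\tau)}{\operatorname{Im}m}=t(0)-\tau,\qquad G=(h_0+B(\tau)-z(\tau))^{-1}.$$
The flow runs while $\tau\le W^2$ and $t\ge cL^{\kappa-2}$, so $\int d\tau/t\le C\log L$. By (12) and the contraction principle, each $z$ in the proposition equals $z(W^2)$ for some such $w$. At that time $t\asymp|\eta|$ and $B$ has the law of $v$. Itô's formula gives
$$dG=-G\,dB\,G+GDG\,d\tau,\qquad D_x=G_{xx}-m.\tag{15}$$

We consider two flows $G_1,G_2$ driven by the same $B$, numbered so that $t_1\le t_2$. Either they form a conjugate pair, $G_2=\bar G_1$, or they end at the points $z,z'$. In both cases $|z_1-z_2|\le Ct_2$, and hence $\|G_2G_1^{-1}\|\le C$. Put $T=G_1\circ G_2$.

**Deterministic approximation.** Define
$$\Theta_0=M_1\circ M_2,\qquad\Theta=\frac{\Theta_0}{1-\tau\Theta_0},\qquad\sigma=\Theta|_{q=0}=\frac{m_1-m_2}{z_1-z_2},\qquad\Lambda=\sigma-\Theta .$$
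The Ward identity gives $|\Theta_0|\le(t_1(0)t_2(0))^{-1/2}$. We claim that
$$|\Theta|\le\frac C{W^2}+\frac C{t_2+\Gamma}.\tag{16}$$
This is immediate if $t_1(0)t_2(0)\ge4W^4$. Otherwise both $t_j(0)$ are of order $W^2$, and (14) settles the case $|q|\ge1$.

For $|q|<1$, use the evenness of $M_j$ and the bound $|\cos s|\le1-\frac14(1-\cos2s)$. Cauchy-Schwarz and (13) at $2q$ give
$$|\Theta_0|^{-1}\ge(t_1(0)t_2(0))^{1/2}+c\min(\Gamma,W^2).$$
Since $(t_1(0)t_2(0))^{1/2}-\tau\ge ct_2$, this proves (16).

The error $\mathcal E=\mathcal L(T)-\Lambda$ annihilates constants. We measure it on $\mathbf1^\perp$ by
$$\|\mathcal E\|_\Omega=\|\Omega_1^{-1/2}\mathcal E\,\Omega_2^{-1/2}\|,\qquad\Omega_j=\frac\Gamma{t_j(t_j+\Gamma)} .$$
For a conjugate pair, $\sigma=1/t$, $|\Theta|\le1/t$ and $0\le\Lambda\le(t(0)/t)^2\Lambda|_{\tau=0}$. With (13), this gives $\Lambda\le C\Omega$.

**A priori bounds.** Let $\delta$ be a negative power of $L$ with an exponent so small that $t(0)^{c_0}$, $W$ and $(Nt)^{-1}$ are all below $\delta^{20}$. Start with a conjugate pair. Stop the flow when one of the bounds
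$$\max_{x,y}|G_{xy}-M_{xy}|\le\delta,\qquad t\|G\circ G\|\le\delta^{2/3},\qquad\|\mathcal E\|_\Omega\le\delta^{2/3}\tag{17}$$
is saturated. They are strict at $\tau=0$.

Before stopping, the Ward identity, (12) and $\Lambda\le C\Omega$ give
$$\|G\|\le\frac Ct,\qquad\sum_y|G_{xy}|^{2p}\le\frac{C\delta^{2p-2}}t\ \ (p=1,2,3),\qquad\|[f,G]\|_{HS}^2\le C\,\Omega[f].\tag{18}$$
For every matrix $Z$ and $i,j\in\{1,2\}$ we also have
$$\|G_i\circ(ZG_j)\|_{HS}\le C\delta\,t_j^{-1}\|Z\|_{HS}.\tag{19}$$
Indeed, the entries of $G_i$ at distance greater than $\delta^{-2}$ are $O(\delta)$. The remaining $O(\delta^{-4})$ entries in each row contribute in total at most $C\delta^{-4}\|Z\|_{HS}^2/t_j$ to the squared norm, and $t_j\le\delta^6$.

We now improve all three bounds in (17).

**Step 1: the Laplacian.** We use
$$|(T\mathbf1)_y-\sigma|=\Big|\frac{D_{1,y}-D_{2,y}}{z_1-z_2}\Big|\le\frac{C\delta}{t_1},\tag{20}$$
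which is immediate for a conjugate pair. By (15), the drift of $T$ is
$$T^2+(G_1D_1G_1)\circ G_2+G_1\circ(G_2D_2G_2).$$
Expanding differences around the intermediate site gives the identity
$$f^{\mathsf T}\mathcal L(T^2)g=\sum_{x,y}(T\mathbf1)_yT_{xy}(f_x-f_y)(g_x-g_y)-f^{\mathsf T}\mathcal L(T)^2g .$$
Since $\partial_\tau\Lambda=2\sigma\Lambda-\Lambda^2$, we obtain
$$d\mathcal E=(\Theta\mathcal E+\mathcal E\Theta-\mathcal E^2+\mathcal F)\,d\tau-\sum_yX_y\,dB_y,\tag{21}$$
where $\mathcal F$ collects the terms containing $D_j$ or $T\mathbf1-\sigma$.

By (20) and $[f,GDG]=[f,G]DG+GD[f,G]$,
$$|f^{\mathsf T}\mathcal Fg|\le C\delta\,t_1^{-1}\|[f,G_1]\|_{HS}\|[g,G_2]\|_{HS}.$$
Thus $\|\mathcal F\|_\Omega\le C\delta/t_1$. Also $\|\mathcal E^2\|_\Omega\le\delta^{4/3}/t_1$.

The noise matrices are symmetric and satisfy
$$(X_yf)_x=\sum_{i\ne j}(G_i)_{xy}\big([f,G_j]G_i\big)_{xy},\qquad[f,G_j]G_i=G_jG_1^{-1}[f,G_1]G_2 .$$
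From (18), (19) and Cauchy-Schwarz,
$$\sum_y\|X_yf\|^2\le\frac{C\delta^2}{t_2^2}\Omega_1[f],\qquad\sum_y\|X_yf\|_1^2\le\frac C{t_1t_2^2}\Omega_1[f].$$
We have $\Omega_j^{-1}\le2t_j+t_j^2(t_j+W^2)q^{-2}$. In two dimensions, $q^{-2}[g]\le C\log L\,\|g\|_1^2$ for $g\perp\mathbf1$. Using also $t_1^2\Omega_1\le t_2^2\Omega_2$, we get for $i\ne j$
$$\sum_y\|\Omega_j^{-1/2}X_yf\|^2\le\frac{C\delta^2}{t_1}\frac{t_j^2}{t_2^2}\Omega_1[f]\le\frac{C\delta^2}{t_1}\Omega_i[f].$$
These are the two variance bounds required by the martingale inequality.

Between times $\tau'<\tau$, the linear part of (21) multiplies $\mathcal E$ on both sides by $Y=1+(\tau-\tau')\Theta(\tau)$. By (16),
$$|Y|\le C\frac{t_2(\tau')+\Gamma}{t_2(\tau)+\Gamma}\le C\Big(\frac{\Omega_j(\tau)}{\Omega_j(\tau')}\Big)^{1/2},\qquad j=1,2 .$$
The evolution is therefore bounded in the norm $\|\cdot\|_\Omega$, and Duhamel's formula gives $\|\mathcal E\|_\Omega\prec\delta$.

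**Step 2: the matrix $G\circ G$.** Its drift is $(G\circ G)^2+2G\circ(GDG)$. This has norm at most $C\delta/t^2$, where the second term is bounded by its absolute row sums.

The coefficient of $dB_y$, applied to $f$, is column $y$ of $-2G\circ(GfG)$. By (19), both variance rates are at most $C\delta^2/t^3$. With the initial bound (14), we get $t\|G\circ G\|\prec\delta$.

**Step 3: fourth moments.** For the conjugate pair, (17) and (20) give
$$\|T-\Theta\|\le C\delta^{2/3}/t.\tag{22}$$
Moreover, $t|\Theta(q)|\le C\delta$ whenever $q^2\ge\delta^3t$. If $t\ge\delta t(0)$, this follows from $t|\Theta|\le t(0)|\Theta_0|$ and (14). Otherwise $t\le2\delta W^2$, and it follows from (16).

Let $f$ be column $x$ of $T$. By (18), $\|f\|_1\le C/t$ and $\|f\|^2\le C\delta^2/t$. Splitting its Fourier modes at $q^2=\delta^3t$ yields
$$(T^3)_{xx}=T[f]\le\frac Ct\Big(\delta^{2/3}\|f\|^2+(\delta^3t+N^{-1})\|f\|_1^2\Big)\le\frac{C\delta^{8/3}}{t^2}.$$

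Now consider $Q_x=\sum_y|G_{xy}|^4$. Its Itô correction is at most $C(T^3)_{xx}$, and the drift due to $D$ is at most $C\delta^3/t^2$ by (18). Its variance rate is at most $C\delta^6/t^3$. To see this, apply (19) to the matrix $Z$ with the single nonzero row $\bar G_{xy}|G_{xy}|^2$. Since $Q_x(0)\le C\log L$, we obtain $Q_x\prec\delta^{8/3}/t$.

**Step 4: entries.** The variance rate of $G_{xy}$ is at most $\max_xQ_x$. Its martingale part is therefore $\prec\delta^{4/3}$.

The drift of the vector $D$ is $(G\circ G)D$. The matrix $G\circ G$ has norm at most $\delta^{2/3}/t$ on $\ell^2$ and at most $C/t$ on $\ell^\infty$. By interpolation its norm on $\ell^p$ is at most $C\delta^{4/(3p)}/t$, whose time integral tends to zero for every fixed $p$.

Gronwall's inequality gives $\|D\|_\infty\le\|D\|_p\prec N^{1/p}\delta^{4/3}$. As $p$ is arbitrary, $\|D\|_\infty\prec\delta^{4/3}$. Finally $|(GDG)_{xy}|\le C\|D\|_\infty/t$, so $G_{xy}-M_{xy}\prec\delta^{4/3}$.

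All three bounds in (17) have improved, so w.h.p. the flow is not stopped. This proves (9) and the first bound in (10). Estimate (11) follows from (16) and (22).

**General pairs.** Estimates (18) and (19) now hold for both flows. Estimate (20) is immediate if $|z_1-z_2|\ge ct_1$. Otherwise it follows from Cauchy's estimate, since $D$ is analytic in $z(\tau)$ and bounded by $\delta$ on a disc of radius comparable to $t_1$. Step 1 therefore applies, with only the last stopping condition in (17). Since $\Omega_j\le\Gamma/t_j^2$, this proves the second bound in (10). ∎

Part (c) of the theorem follows from $\phi_m(x)^2\le\eta\operatorname{Im}G_{xx}(E_m+i\eta)$, with $\eta=L^{\kappa-2}$ and $\kappa<\nu$.

## IV. Effective Hamiltonian of the pair

From now on $G(\eta)=(h-E_F-i\eta)^{-1}$, and $G_0$ is its value at $v=0$. Put
$$\eta_0=L^{\alpha-2},\qquad\varepsilon_*=W/\ell.$$
The ratio $\eta_0/\varepsilon_*$ is a negative power of $L$.

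For $|\eta|\le W^{1/8}$ we use Proposition 1. For larger $|\eta|$ we put $M=G_0$ and use $\|G-G_0\|\prec W/\eta^2$. Thus, for some $0<c_1\le\alpha/2$, w.h.p. for all $|\eta|\ge\eta_0$,
$$|G_{xy}|\le\frac C{1+|\eta|},\qquad|G_{xy}-M_{xy}|\le\frac{L^{-c_1}}{1+|\eta|}.\tag{23}$$

The kernel $K$ jumps when a level crosses $E_F$, so we first approximate it by a smooth function of $v$. Cauchy's formula gives, for $s>0$,
$$A_s=\frac1{2\pi}\int e^{-is\eta}G\,d\eta,\qquad(K\mathbf1)_x=\frac1{2\pi}\int\frac{G_{xx}\,d\eta}{\Delta+2i\eta}.$$
Remove $|\eta|<\eta_0$ from these integrals, and call the results $\tilde A_s$ and $V_x$. Both are real. Define
$$\tilde K=\int_0^\infty e^{-\Delta s}\tilde A_s\circ\tilde A_s\,ds=\frac1{4\pi^2}\iint_{|\eta|,|\eta'|\ge\eta_0}\frac{G(\eta)\circ G(\eta')}{\Delta+i\eta+i\eta'}\,d\eta\,d\eta',\tag{24}$$
$$\mathcal D=\mathcal L(\tilde K),\qquad\mathcal K=V-\mathcal D.$$
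The entries of $\tilde K$ are again nonnegative.

Let $\Delta\in[\Delta_0/2,2\Delta_0]$. The removed pieces are functions of $\omega=h-E_F$, bounded in modulus by $C(1+s)\eta_0/(|\omega|+\eta_0)$. By (23), the spectral measure at each site gives $[-\eta,\eta]$ a mass at most $C\eta$ for $\eta\ge\eta_0$. The diagonal entries of this bounding operator are therefore $O((1+s)\eta_0\log L)$.

For Hermitian $X$, the Schur product bound reads $\|X\circ Y\|\le\|Y\|\max_x(\sqrt{X^2})_{xx}$. It gives
$$\|K-\mathcal K\|+\|K\mathbf1-V\|_\infty\le C\eta_0\log L,\qquad V_x=V_0(\Delta)+O(L^{-c_1}),\tag{25}$$
where the last estimate follows from (12) and (23).

The top eigenvalue of a nonnegative matrix lies between its smallest and largest row sums. Hence both coupling energies in part (d) are $\Delta_0+O(L^{-c_1})$.

We now treat $\Delta$ as a deterministic number in this window. All high-probability estimates hold simultaneously on a grid of spacing $L^{-10}$. At the grid point nearest the true coupling energy, the ground state amplitude satisfies
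$$\mathcal K[\psi]\ge\max\operatorname{spec}\mathcal K-C\eta_0\log L.\tag{26}$$

Let $\mathcal D_0$ be $\mathbb E\mathcal D$ evaluated at $\Delta_0$. It is translation invariant. A dot will denote the derivative in a direction $\dot v$.

**Lemma 3.** *There is $c_2>0$ such that w.h.p., for all $f,g,\dot v$,*
$$|\mathcal D[f]-\mathcal D_0[f]|\le L^{-c_2}\Gamma[f],\qquad c\,\Gamma(q)\le\mathcal D_0(q)\le C(\log L)^2q^2/W^2,\tag{27}$$
$$|\langle g,\dot{\mathcal K}f\rangle|\le C\log L\,\|\dot v\|\|g\|\|f\|_\infty,\tag{28}$$
$$|\langle g,\dot{\mathcal K}\mathbf1-\chi\dot v\rangle|\le\big(L^{-c_2}\|g\|+CW^{-1/4}\big\||q|g\big\|\big)\|\dot v\|.\tag{29}$$

*Proof.* Put $\eta_1=L^{-c_1/8}$. In the part $|\eta|,|\eta'|\le\eta_1$ of (24) we integrate (10), which costs a factor $(\log L)^2$.

In the remaining part, one resolvent decays exponentially on the scale $1/\eta_1$ by the Combes-Thomas bound. Distances above $C\eta_1^{-1}\log L$ are then negligible. By (23), this part of $\mathcal D[f]$ is at most $C(\eta_1^{-1}\log L)^4\|\nabla f\|^2$. Replacing both resolvents by $M$ changes it by at most $L^{-c_1}$ times this bound. Replacing $\Delta$ by $\Delta_0$ likewise costs $O(L^{-c_1})$ times the bound for each part.

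Since $\|\nabla f\|^2\le C\Gamma[f]$, the form $\mathcal D$ is w.h.p. within $L^{-c}\Gamma$ of a deterministic form. It is always polynomially bounded, so we may take expectations. This proves the first and last bounds in (27).

For the lower bound, Jensen's inequality gives
$$\mathcal D_0(q)\ge c\int_0^1\frac1N\sum_k|a_s(k+q)-a_s(k)|^2\,ds,$$
where $a_s$ is the symbol of $\mathbb E\tilde A_s$. Gaussian integration by parts gives
$$\mathbb EG-G_0=W^2G_0\,\mathbb E[\operatorname{diag}(G)G].$$
Each column of this difference has norm at most $CW^2|\eta|^{-3/2}$, whose integral over $|\eta|\ge W^2$ is $O(W)$.

The part $|\eta|<W^2$ also contributes $O(W)$. For $G$ this follows from the column bound $C|\eta|^{-1/2}$. For $G_0$ it follows from (12) and the bound on the removed piece, with $W^2$ in place of $\eta_0$. So $a_s$ is within $CW$, in root mean square, of $\mathbf 1_{e(k)>E_F}\,e^{-s(e(k)-E_F)}$.

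Translating the Fermi sea by $q$ uncovers an area at least $c|q|$, and the error in counting lattice momenta is $O(1/L)$. Hence $\mathcal D_0(q)\ge c|q|$ for $|q|\ge C_0W^2$, with $C_0$ large. Nonnegativity of $\mathbb E\tilde K$ implies $\mathcal D_0(jq)\le j^2\mathcal D_0(q)$ for integers $j$. Taking $j=\lceil C_0W^2/|q|\rceil$ gives $\mathcal D_0(q)\ge cq^2/W^2$ for smaller $q$.

For (28), write
$$\dot{\tilde K}=-\frac1\pi\int_{|\eta|\ge\eta_0}(G\dot vG)\circ Z_\eta\,d\eta,\qquad Z_\eta=\int_0^\infty e^{-(\Delta+i\eta)s}\tilde A_s\,ds.$$
Since $\|Z_\eta\|\le C$,
$$|\operatorname{tr}(gG\dot vGfZ_\eta)|\le C\|gG\|_{HS}\|\dot vG\|_{HS}\|f\|_\infty\le\frac{C\|g\|\|\dot v\|\|f\|_\infty}{|\eta|(1+|\eta|)}.$$
The diagonal terms $\tilde K\mathbf1$ and $V$ obey the same estimate. Integration gives (28).

Finally,
$$\dot{\mathcal K}\mathbf1=\dot V=-\frac1{2\pi}\int_{|\eta|\ge\eta_0}\frac{(G\circ G)\dot v}{\Delta+2i\eta}\,d\eta .$$
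By (9), the part $|\eta|\le W^{1/8}$ has operator norm at most $L^{-c}$. Elsewhere $\|G\circ G-G_0\circ G_0\|\prec W/|\eta|^3$. The symbol of $G_0\circ G_0$ differs by at most $C|q|/|\eta|^3$ from its value $\partial_{E_F}(G_0)_{00}$ at $q=0$. By (12), that value contributes $\chi+O(L^{-c})$. This proves (29). ∎

It is not enough to replace $\mathcal D$ by $\mathcal D_0$ at this stage. Short-scale fluctuations contribute much more energy than $\varepsilon_*$, and the relative error in (27) could exceed the effect we seek. We remove these scales exactly, by an exponential change of the wave function. Such changes are familiar from the continuum Anderson model [17], and estimating a corrector through its sensitivity to the disorder is a method of stochastic homogenization [18].

For $\varepsilon>0$, consider the equation $\mathcal Ke^\varphi=\varepsilon\varphi e^\varphi$, that is,
$$\varepsilon\varphi_x=V_x+\sum_y\tilde K_{xy}(e^{\varphi_y-\varphi_x}-1).\tag{30}$$
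Let $\operatorname{av}$ denote the spatial mean, and put
$$\zeta=e^{\varphi-\operatorname{av}\varphi},\qquad\mathcal D_\zeta=\mathcal L(\zeta\tilde K\zeta),\qquad\mathcal G=\zeta^{-2}\mathcal D_\zeta .$$
The maximum principle gives uniqueness and $\varepsilon\|\varphi\|_\infty\le\|V\|_\infty$. The linearization of (30) is $\varepsilon+\mathcal G$, which is invertible because $-\mathcal G$ is a Markov generator. Continuation from $V=0$ therefore gives a solution, smooth in all parameters.

**Lemma 4.** *Fix $0<\theta\le\min(\alpha/2,c_2)$. For $\varepsilon=L^{2\theta}\varepsilon_*$, the oscillation $\operatorname{osc}\varphi=\max\varphi-\min\varphi$ is $\prec L^{-\theta}$.*

*Proof.* Differentiating (30) gives, for any vector $b$,
$$\langle b,\dot\varphi\rangle=\langle\zeta g,\dot{\mathcal K}\zeta\rangle,\qquad g=(\varepsilon\zeta^2+\mathcal D_\zeta)^{-1}b.\tag{31}$$
Suppose that $\operatorname{osc}\varphi\le1$ w.h.p. for some $\varepsilon\ge L^{2\theta}\varepsilon_*$. Then $\mathcal D_\zeta\ge c\Gamma$.

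We bound $g$ by Nash's argument [19]. For each $r>0$, splitting the Fourier modes at $|q|=r$ gives
$$\|f\|^2\le C(r^2+N^{-1})\|f\|_1^2+\Gamma[f]/\Gamma(r).$$
Apply this to $f_s=e^{-s\mathcal G}\mathbf 1_{\{x\}}$. We have $\|f_s\|_1\le C$ and $\partial_s\|\zeta f_s\|^2=-2\mathcal D_\zeta[f_s]$. Therefore
$$\|f_s\|^2\le C(r^2+N^{-1}+e^{-c\Gamma(r)s}).$$
Choosing $r$ so that $s\Gamma(r)=(\log L)^2$ gives
$$\|f_s\|\prec\min(1,s^{-1})+Ws^{-1/2}+L^{-1}.$$
Integration against $e^{-\varepsilon s}$ yields $\|g\|\prec1+W\varepsilon^{-1/2}+(\varepsilon L)^{-1}$ for $b=\mathbf 1_{\{x\}}$.

Multiply $\varphi_x-\varphi_y$ by a Lipschitz cutoff of $\operatorname{osc}\varphi$ that equals one on $[0,2]$ and zero beyond $3$. The product has mean zero by translation invariance, and its gradient is always polynomially bounded. By (5), (28) and (31),
$$\varphi_x-\varphi_y\prec W+W^2\varepsilon^{-1/2}+\frac W{\varepsilon L}\le3L^{-\theta}.$$

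It remains to justify the assumption. It holds at $\varepsilon=L$ by the maximum principle. Moreover,
$$\varepsilon\partial_\varepsilon\varphi=-\varepsilon(\varepsilon+\mathcal G)^{-1}\varphi,$$
and $\varepsilon(\varepsilon+\mathcal G)^{-1}$ is a stochastic matrix. Dividing $\varepsilon$ by $L^{\theta/2}$ therefore multiplies the oscillation by at most $L^{\theta/2}$, which preserves the assumption. A bounded number of such steps proves the lemma. ∎

Fix this value of $\varepsilon$. Equation (30) gives, for every real $f$, the exact identity
$$\mathcal K[\zeta f]=\sum_x\varepsilon\varphi_x\zeta_x^2f_x^2-\mathcal D_\zeta[f].\tag{32}$$
We can now identify the effective Hamiltonian:
$$H_{\rm eff}=\mathcal D_0-\chi\,Sv,\qquad S=\frac\varepsilon{\varepsilon+\mathcal D_0}.\tag{33}$$
Its potential $Sv$ is a smoothed copy of the original disorder.

**Proposition 5.** *Let $\alpha<1/3$, so that $\varepsilon_*=W^4$. There is a random number $k_0$ such that, uniformly in real $f$,*
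$$(k_0-\mathcal K)[\zeta f]-H_{\rm eff}[f]\prec L^{-\theta}\big(\mathcal D_0[f]+\varepsilon_*\|f\|^2\big).\tag{34}$$
*For the ground state amplitude $\psi$, the normalized vector $f\propto\psi/\zeta$ satisfies*
$$H_{\rm eff}[f]-\min\operatorname{spec}H_{\rm eff}\prec L^{-\theta}\varepsilon_*.\tag{35}$$

*Proof.* Put $\mathcal U=\varepsilon\zeta^2\log\zeta$ and $\mathcal R=\mathcal U-\chi Sv$. By (27), the variance of $(Sv)_x$ is at most $CW^2(N^{-1}+W^2\varepsilon+\varepsilon^2\log L)$. Together with Lemma 4 and $\operatorname{av}\log\zeta=0$, this gives
$$\|Sv\|_\infty,\ \|\mathcal R\|_\infty\prec L^\theta\varepsilon_*,\qquad\operatorname{av}Sv,\ \operatorname{av}\mathcal R\prec\varepsilon_*.\tag{36}$$

Take a deterministic $b\perp\mathbf1$. Then $\langle b,\dot{\mathcal U}\rangle=\varepsilon\langle b',\dot\varphi\rangle$, where $b'$ is the projection of $\zeta^2(1+2\log\zeta)b$ on $\mathbf1^\perp$. By Lemma 4 and (27), the forms $\varepsilon\zeta^2+\mathcal D_\zeta$ and $\varepsilon+\mathcal D_0$ agree up to a relative error $\prec L^{-\theta}$. Hence
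$$\|\varepsilon(\varepsilon\zeta^2+\mathcal D_\zeta)^{-1}b'-Sb\|\prec L^{-\theta}\|b\|.$$
Insert this in (31). Use (28) to replace $\zeta$ by $\mathbf1$, and then (29) with $\||q|S\|\le C\varepsilon^{1/2}$. We find $\langle b,\dot{\mathcal R}\rangle\prec L^{-\theta}\|b\|\|\dot v\|$. Inequality (5), with the same cutoff as before, gives
$$\langle b,\mathcal R\rangle\prec L^{-\theta}W\|b\|.\tag{37}$$

Solve the lattice Poisson equation to write $\mathcal R-\operatorname{av}\mathcal R=\operatorname{div}\mathbf F$, with $\mathbf F$ a gradient. Each component of $\mathbf F_x$ has the form $\langle b,\mathcal R\rangle$, with $b\perp\mathbf 1$ and
$$\|b\|^2\le CN^{-1}\sum_{q\ne0}q^{-2}\le C\log L.$$
Thus $\|\mathbf F\|_\infty\prec L^{-\theta}W$.

Split $f=f_<+f_>$ at $|q|=W^2$. Then $\|\nabla f_<\|^2\le2W^2\Gamma[f]$ and $\|f_>\|^2\le2W^{-2}\Gamma[f]$. Sum by parts in the term containing $f_<^2$, and use (36) for the rest. Since $WL^\theta\le L^{-\theta}$,
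$$\langle f^2,\mathcal R-\operatorname{av}\mathcal R\rangle\prec L^{-\theta}(\varepsilon_*\Gamma[f])^{1/2}\|f\|.\tag{38}$$
Now (27), (32) and (36) give (34), with $k_0=\varepsilon\operatorname{av}\varphi+\operatorname{av}\mathcal R$.

The Gaussian field $Sv$ obeys (37), and hence (38), without the factor $L^{-\theta}$. Consequently, for every $\nu>0$, w.h.p.
$$H_{\rm eff}\ge\tfrac12\mathcal D_0-L^\nu\varepsilon_*.$$
Testing with a constant shows that the lowest eigenvalue is $\prec\varepsilon_*$ in modulus. The corresponding eigenvector $f_0$ has $\mathcal D_0[f_0]\prec\varepsilon_*$.

Use $\zeta f_0$ as a trial vector in (26). By (34) and the last display, the normalized $f\propto\psi/\zeta$ also has $\mathcal D_0[f]\prec\varepsilon_*$. For both vectors, the errors from (34) and from normalization are then $\prec L^{-\theta}\varepsilon_*$. Since $\eta_0\le L^{-\theta}\varepsilon_*$, (35) follows. ∎

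## V. Localization of the pair and comparison with the Cooper ansatz

**The pair occupies at least $\ell^2L^{-o(1)}$ sites.** Let $0<\alpha<1/2$ and write $\psi=\zeta f$. By (32), the top eigenvalue of $\mathcal K$ is at least $\varepsilon\min\varphi$. Together with (26), this gives
$$c\,\Gamma[f]\le\mathcal D_\zeta[f]\le\varepsilon\operatorname{osc}\varphi+C\eta_0\log L\le\varepsilon .$$
Let $f^{(r)}$ be the part of $f$ in a dyadic shell $|q|\asymp r$. Then
$$\|f^{(r)}\|_4^4\le Cr^2\|f^{(r)}\|^4\le Cr^2\min\big(1,\varepsilon^2/\Gamma(r)^2\big)\le C(W^2\varepsilon+\varepsilon^2).$$
There are $O(\log L)$ shells, and the constant mode contributes $O(1/N)$. Each of $1/N$, $W^2\varepsilon_*$ and $\varepsilon_*^2$ is at most $\ell^{-2}$. Since $\theta$ can be arbitrarily small, (8) gives
$$\sum_xn(x)^2\prec\ell^{-2}.\tag{39}$$

**For $\alpha<1/3$ the pair has a single center.** Fix $0<\beta<\min(\theta/2,\nu/2,1-3\alpha)$ and put $R=L^\beta W^{-3}$.

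Take a bump $\vartheta$ supported in the disc of radius $R$, with $\|\vartheta\|=1$ and $\|\nabla\vartheta\|\le C/R$. Its translates $\vartheta_j$ by all sites $j$ satisfy $\sum_j\vartheta_j^2=1$. Estimate (27) at the smallest nonzero momenta gives
$$\sum_xx^2\,\mathbb E\tilde K_{0x}\le C(\log L)^2W^{-2}.$$
For the vector $f$ in (35), it follows that
$$\sum_jH_{\rm eff}[\vartheta_jf]-H_{\rm eff}[f]=\tfrac12\sum_{x,y,j}(\mathbb E\tilde K_{xy})f_xf_y(\vartheta_j(x)-\vartheta_j(y))^2\prec(WR)^{-2}.$$
Let $\lambda_j$ be the lowest eigenvalue of $H_{\rm eff}$ restricted to the disc of radius $R$ about $j$. Every $\lambda_j$ is at least $\min\operatorname{spec}H_{\rm eff}$. So (35) implies
$$\sum_j\big(\lambda_j-\min_k\lambda_k\big)\|\vartheta_jf\|^2\prec L^{-2\beta}\varepsilon_*.\tag{40}$$

We next show that distant discs rarely compete for the minimum. Put $s_0=L^{-3\beta/2}\varepsilon_*$ and order the sites in any fixed way. Let $\mathcal A_j(s)$ be the event that $j$ is the first site minimizing $\lambda$ and that
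$$s\le\min_{|k-j|>3R}\lambda_k-\lambda_j<s+s_0 .$$
These events are disjoint as $j$ runs over the sites and $s$ over the nonnegative multiples of $s_0$.

Choose a smooth $0\le b_j\le1$ that equals one within distance $R$ of $j$ and vanishes beyond $2R$. The shift
$$v\mapsto v+s\chi^{-1}S^{-1}b_j$$
subtracts exactly $sb_j$ from $H_{\rm eff}$. It lowers $\lambda_j$ by $s$, lowers every $\lambda_k$ by at most $s$, and leaves the distant ones unchanged. It therefore maps $\mathcal A_j(0)$ into $\mathcal A_j(s)$.

By (27),
$$\|S^{-1}b_j\|\le\|b_j\|+\varepsilon^{-1}\|\mathcal D_0b_j\|\le CR.$$
For $s\le cW/(R\log L)$, the shift thus has length at most $W/\log L$. It multiplies the Gaussian density by at least $e^{-2}$, except on an event of probability at most $e^{-(\log L)^2/2}$. Hence
$$\mathbb P(\mathcal A_j(s))\ge e^{-2}\big(\mathbb P(\mathcal A_j(0))-e^{-(\log L)^2/2}\big).$$
This range contains at least $cL^{\beta/2}/\log L$ multiples of $s_0$. Summing over them and over $j$ gives
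$$\sum_j\mathbb P(\mathcal A_j(0))\le CL^{-\beta/2}\log L .$$

Outside these events, (40) shows that the weight of $f$ beyond distance $4R$ from the minimizing site is $\prec L^{-\beta/2}$. The same holds for $\psi$, because $\zeta\asymp1$. By (25),
$$\mathcal L(K)[\psi]=\sum_x(K\mathbf1)_x\psi_x^2-u^{-1}=O(L^{-c_1}).$$
Part (b) now follows from (8).

Cauchy-Schwarz then gives $\sum n^2\ge c/R^2$. For $\alpha\ge1/3$ we use instead $\sum n^2\ge1/N$. Together with (39), this proves (a). Since (39) holds w.h.p., it also gives $\xi=\ell^2L^{o(1)}$.

**The Cooper ansatz remains extended.** Fix a compact interval $I\subset(E_F,4)\setminus\{0\}$ of positive length. For real $f\perp\mathbf1$,
$$\mathcal L(K^C)[f]=\sum_{\omega_m>0}\frac{\langle\phi_m,f^2\phi_m\rangle-\langle\phi_m,f\phi_m\rangle^2}{2\omega_m+\Delta}.$$
Every term is nonnegative, so we may keep only those with $E_m\in I$, whose denominators are bounded.

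Since $\|h-h_0\|\prec W$, comparison using a smooth function supported in $I$ gives
$$\sum_{E_m\in I}\langle\phi_m,f^2\phi_m\rangle\ge c\|f\|^2.$$
For the subtracted terms, take $G$ at $E+i\eta_0$ and use
$$\operatorname{Im}G\circ\operatorname{Im}G=\tfrac12\big(G\circ\bar G-\operatorname{Re}(G\circ G)\big).$$
By (9) and (11),
$$\sum_{E_m\in I}\langle\phi_m,f\phi_m\rangle^2\le C\eta_0\int_I\operatorname{tr}(f\operatorname{Im}G\,f\operatorname{Im}G)\,dE\le L^{-c}\|f\|^2.$$
Thus $\mathcal L(K^C)\ge c$ on $\mathbf1^\perp$. In the ansatz, every modulation of the pair amplitude costs a finite energy, however long its wavelength.

Let $\Pi$ project on constants. The matrix $uK^C$ has nonnegative entries and row sums $1+o(1)$. Its form on $\mathbf1^\perp$ lies between $0$ and $1-c$. For fixed $p$, the matrix $(uK^C)^p-\Pi$ therefore has norm at most $(1-c)^p+o(1)$ on $\ell^2$, and at most $2+o(1)$ on $\ell^\infty$.

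By interpolation, its norm on $\ell^4$ is at most $1/2$ when $p$ is large. The equation $uK^C\psi=\psi$ then gives
$$\|\psi\|_4\le2\|\Pi\psi\|_4\le2N^{-1/4}.$$
With (8), this proves (d) and completes the proof of the theorem. ∎

## VI. Conclusion

The BLS phase observed numerically in [9] exists in arbitrarily large two-dimensional samples whose one-particle states near $E_F$ are extended. Its border decreases as $W_c=L^{-1/3+o(1)}$, and beyond it the ground state occupies $W^{-6+o(1)}$ sites around one center. This law changes $W_c$ by only about 20 percent when $L$ doubles, so it would be hard to distinguish from a constant at the sizes of [9].

At weak disorder the mechanism is not mass doubling. By (27), the effective mass of the pair is of order $W^2$, up to logarithms. The pair localizes because it lies at the edge of its own band. A large gain in coupling energy is not needed either, since the exact value and that of the ansatz have the same limit.

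The theorem covers Gaussian site energies, a fixed Fermi energy away from half filling, zero magnetic field, and no upper cutoff on the orbitals. The box distribution and the phonon cutoff of [9], the single possible coupling with $\chi=0$, and the limit $L\to\infty$ at fixed $W$ are not treated here.
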